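# A short proof of the inconsistency of Pitman–Yor process mixtures for the number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The posterior on the number of clusters in a Dirichlet or Pitman–Yor process mixture is often read as an estimate of the number of components. Miller and Harrison proved that this estimate is inconsistent. For exponential families, their proof relies on conjugacy, uniform Laplace bounds, and a law of large numbers for all large subsets of the sample. We give a short proof that uses none of these. It rests on the arithmetic–geometric mean inequality and on the fact that a fixed number of observations already has a bounded likelihood function. The proof recovers their theorem in full, holds for every base measure, and needs no moment assumption on the data.

## 1. Introduction

### 1.1. A motivating example

Suppose that data from a mixture of $t$ univariate Gaussians are fitted by a Dirichlet process mixture with unknown means and variances. Miller and Harrison (2014), henceforth MH, showed that the posterior probability of $t$ clusters stays bounded away from one. The reason is that many observations can be moved into a cluster of their own at a bounded cost in marginal likelihood.

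This is easy to prove when the component density $p_\theta(x)$ is bounded in $\theta$. In our example it is unbounded, since a Gaussian can collapse onto $x$. Most of the work in MH goes into overcoming this obstacle.

A Gaussian cannot, however, collapse onto two points at once. Whatever its mean and variance,
$$p_\theta(x)\,p_\theta(y)\le (x-y)^{-2}.$$
We show that any bound of this kind is enough.

### 1.2. Overview of results

We begin with the most familiar cases. Here $T_n$ is the number of clusters, and the remaining notation is defined in Section 2.

**Corollary 1.1.** *Take a Pitman–Yor process mixture with parameters $(\sigma,\vartheta)$, an arbitrary base measure, and components that are*

- *(a) multivariate Gaussian,*
- *(b) exponential, gamma, log-normal or Weibull, or*
- *(c) discrete, with some point receiving positive mass from every member of the family.*

*Let $t\ge1$, with $t\ne N$ if $\sigma<0$ and $\vartheta=N|\sigma|$. For i.i.d. data from any finite mixture of the family, and in particular from one with $t$ components,*
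$$\limsup_{n\to\infty}\,p(T_n=t\mid X_{1:n})<1\quad\text{almost surely.}$$

The general result of MH consists of a criterion for inconsistency and two theorems that verify it. We prove all three. The numbering on the left is that of their September 2013 preprint.

| MH | Here | Change |
|---|---|---|
| Theorem 3.4 (criterion) | Theorem 3.4 | same idea, condensed |
| Theorem 4.1 (discrete or bounded cases) | Theorem 4.1 | special case of Lemma 4.3 |
| Theorem 6.2 (exponential families) | Theorem 5.2 | new proof; any prior; no moment condition |
| Corollary 1.1 | Corollary 1.1 | new proof; any base measure; Weibull shape may vary |

The main saving is in the third row. For that theorem, MH bound the Laplace approximation uniformly on compact sets and derive a splitting inequality from the Legendre transform. They then prove a "capture lemma", which confines the averages of all large subsamples to one compact set. These steps fill their Sections 7 and 8, Appendix C and most of a supplement. We replace them with Theorem 4.2 and Lemmas 4.3 and 5.3, whose proofs take about a page together.

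### 1.3. Discussion / related work

The closest work is MH. Splitting off a singleton, both conditions of Section 3, and the double counting there are their ideas. Condition 3.1 is stated in the more general form used in their journal version. Our contribution is the method of verifying Condition 3.2. We know of no earlier proof of their exponential family theorem other than the original.

Miller and Harrison (2013) gave an elementary argument, with a stronger conclusion, for unit-variance normal components and standard normal data. Yang et al. (2019) studied ratios of consecutive posterior probabilities in Gaussian location mixtures. Ascolani (2026) showed that $T_n$ has order $\log n$ for Dirichlet process location mixtures with a compact parameter space and a large enough concentration parameter. These results concern bounded component densities, so the obstacle of Section 1.1 does not arise.

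Alamichel et al. (2024) verified Condition 3.1 for further partition distributions while assuming the condition on the marginals, so their results combine with ours. In the other direction, Ascolani et al. (2023) showed that a prior on the concentration parameter can restore consistency in some models.

Three familiar ideas enter our argument.

- Lemma 4.3 was suggested by the harmonic mean formula for leave-one-out predictive densities (see Gelfand and Dey, 1994).
- Section 5 combines the classical criterion for existence of a maximum likelihood estimate (Barndorff-Nielsen, 1978) with a general position argument of the kind used for sample covariance matrices (Eaton and Perlman, 1973).
- The proof of Corollary 1.1 uses an inequality of Schuhmacher, Hüsler and Dümbgen (2011), whose short proof we include.

### 1.4. Intuition for the result

Write $m$ for the marginal likelihood of a cluster. When the densities are positive, removing $j$ from a cluster $J$ and making it a singleton multiplies the marginal likelihood by
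$$\frac{m(x_j)\,m(x_{J\setminus j})}{m(x_J)}=\mathbb E\left[\frac{m(x_j)}{p_\theta(x_j)}\,\Big|\,x_J\right].$$
To bound this below for a prescribed $j$, one would try to locate the posterior of $\theta$. We instead average over a few indices $j$. If no $\theta$ makes all of their densities large, then the averaged integrand is bounded below everywhere. One of these indices is therefore cheap to split off, wherever the posterior lies.

### 1.5. Organization of the paper

Section 2 describes the model, and Section 3 proves the criterion. Section 4 verifies it for bounded likelihoods, and Section 5 shows that exponential families are a special case. The appendix checks the hypotheses for the specific priors and families named above.

## 2. Model distribution

### 2.1. Partitions

Let $\mathcal A_t(n)$ be the set of ordered partitions $A=(A_1,\dots,A_t)$ of $\{1,\dots,n\}$ into $t$ nonempty parts. For each $n$, the model specifies a probability mass function $p(A)$ on $\bigcup_t\mathcal A_t(n)$, and $T_n$ is the number of parts.

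A *Gibbs partition* has $p(A)=v_n(t)\prod_{i=1}^t w_n(|A_i|)$ with $v_n,w_n\ge0$. The *Pitman–Yor process* is the case
$$v_n(t)=\frac{\prod_{i=1}^{t-1}(\vartheta+i\sigma)}{t!\,\prod_{i=1}^{n-1}(\vartheta+i)},\qquad w_n(a)=\prod_{i=1}^{a-1}(i-\sigma). \tag{2.1}$$
Here either $0\le\sigma<1$ and $\vartheta>-\sigma$, or $\sigma<0$ and $\vartheta=N|\sigma|$ for a positive integer $N$. The Dirichlet process has $\sigma=0$.

### 2.2. Partition mixtures

Let $\{p_\theta:\theta\in\Theta\}$ be densities on $\mathcal X\subset\mathbb R^d$ with respect to a sigma-finite measure $\lambda$, jointly measurable in $(\theta,x)$. The *base measure* $\pi$ is any probability measure on $\Theta$. Given $A$, each part independently draws a parameter $\theta$ from $\pi$, and its observations are i.i.d. from $p_\theta$.

For a finite index set $J$, put
$$m(x_J)=\int_\Theta\prod_{j\in J}p_\theta(x_j)\,\pi(d\theta).$$
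The data $X_1,X_2,\dots$ need not follow the model. Like MH, we assume that the marginals $m(X_J)$ are finite, though we need this only almost surely. It is automatic when $X_J$ has a density with respect to $\lambda^{|J|}$, because $m$ integrates to one.

Set
$$W(A)=p(A)\prod_i m(x_{A_i}),\qquad Z_t=\sum_{A\in\mathcal A_t(n)}W(A).$$
The posterior is $p(T_n=t\mid x_{1:n})=Z_t/(Z_1+\dots+Z_n)$, with $0/0=0$.

## 3. Inconsistency theorem

Fix $t\ge1$. If $A\in\mathcal A_t(n)$ and $\{j\}$ is not a part of $A$, let $A^j\in\mathcal A_{t+1}(n)$ be obtained by deleting $j$ from its part and appending $\{j\}$ as the last part. The first condition limits the cost of this move under the prior.

**Condition 3.1.** There is $D<\infty$ such that, for all large $n$, we have $p(A)\le Dn\,p(A^j)$ for all such $A$ and $j$.

The second limits its cost under the likelihood. Let $S_A(c)$ be the set of indices $j$ whose part $J$ in $A$ satisfies
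$$m(x_J)\le c\,m(x_j)\,m(x_{J\setminus j}),$$
and let $\varphi_t(x_{1:n},c)=\min_{A\in\mathcal A_t(n)}|S_A(c)|/n$.

**Condition 3.2.** Almost surely, $\ \sup_{0\le c<\infty}\liminf_{n\to\infty}\varphi_t(X_{1:n},c)>0$.

Part (i) of the next proposition is the hypothesis on partitions in the preprint of MH.

**Proposition 3.3.** *Condition 3.1 holds for*

*(i) Gibbs partitions for which*
$$\frac{v_n(t)}{v_n(t+1)}\quad\text{and}\quad\max_{2\le a\le n}\frac{w_n(a)}{a\,w_n(a-1)\,w_n(1)}$$
*are bounded for large $n$, where $0/0=0$ and $y/0=\infty$ for $y>0$;*

*(ii) every Pitman–Yor process, unless $\sigma<0$ and $t=N$.*

The calculation is in the appendix.

**Theorem 3.4.** *Let $X_1,X_2,\dots$ be any random sequence in $\mathcal X$. Under Conditions 3.1 and 3.2,*
$$\limsup_{n\to\infty}\,p(T_n=t\mid X_{1:n})<1\quad\text{almost surely.}$$
*In particular, for data from a $t$-component mixture, the posterior of $T_n$ is almost surely inconsistent.*

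*Proof.* For almost every data sequence there are $c$ and $\varepsilon>0$ such that $\varphi_t(x_{1:n},c)\ge\varepsilon+t/n$ for all large $n$. Fix $n$ large enough for this and for Condition 3.1. Consider the pairs $(A,j)$ with $A\in\mathcal A_t(n)$, $j\in S_A(c)$, and $\{j\}$ not a part of $A$. Each pair satisfies $W(A)\le cDn\,W(A^j)$.

Every $A$ occurs in at least $\varepsilon n$ pairs, since it has at most $t$ singletons. Every $B\in\mathcal A_{t+1}(n)$ equals $A^j$ for at most $t$ pairs, since the pair is recovered by merging the last part of $B$ into one of the others. Hence
$$\varepsilon n\,Z_t\le\sum_{(A,j)}W(A)\le cDn\sum_{(A,j)}W(A^j)\le cDnt\,Z_{t+1}.$$
With $C=cDt/\varepsilon$, this gives $p(T_n=t\mid x_{1:n})\le C/(1+C)$. ∎

## 4. Application to bounded likelihoods

We give two sufficient conditions for Condition 3.2. The first, due to MH, bounds the likelihood of one observation. The second bounds the joint likelihood of several.

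**Theorem 4.1.** *Let $X_1,X_2,\dots$ be any random sequence in $\mathcal X$. Suppose there are $U\subset\mathcal X$ and $c<\infty$ such that*

1. *$\liminf_n \frac1n\#\{j\le n:X_j\in U\}>0$ almost surely, and*
2. *$p_\theta(x)\le c\,m(x)$ for all $x\in U$ and $\theta\in\Theta$.*

*Then Condition 3.2 holds for every $t$.*

**Theorem 4.2.** *Let $X_1,X_2,\dots$ be i.i.d. with $m(X_1)>0$ almost surely. Suppose there are $r\ge1$ and a measurable $G:\mathcal X^r\to[0,\infty]$ such that*

1. *$G(X_{1:r})<\infty$ almost surely, and*
2. *$p_\theta(x_1)\cdots p_\theta(x_r)\le G(x_{1:r})$ for all $x_{1:r}$ and $\theta$.*

*Then Condition 3.2 holds for every $t$, and the supremum in it equals $1$.*

Both follow from one lemma.

**Lemma 4.3.** *Let $K$ be a nonempty subset of a part $J$ of $A$. If*
$$\prod_{j\in K}p_\theta(x_j)\le c^{|K|}\prod_{j\in K}m(x_j)\quad\text{for all }\theta\in\Theta, \tag{4.1}$$
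*then $K$ contains an element of $S_A(c)$.*

*Proof.* For every $\theta$,
$$\prod_{i\in J}p_\theta(x_i)\le\frac1{|K|}\sum_{j\in K}c\,m(x_j)\prod_{i\in J\setminus j}p_\theta(x_i).$$
This is clear if the left side is zero. Otherwise it says that the numbers $c\,m(x_j)/p_\theta(x_j)$, $j\in K$, have arithmetic mean at least $1$. That holds because their geometric mean is at least $1$, by (4.1). Integrating against $\pi$ gives
$$m(x_J)\le\frac1{|K|}\sum_{j\in K}c\,m(x_j)\,m(x_{J\setminus j}).$$
The index of a largest summand belongs to $S_A(c)$. ∎

*Proof of Theorem 4.1.* By the lemma with $K=\{j\}$, every $j\le n$ with $X_j\in U$ lies in $S_A(c)$, for every $A$. ∎

*Proof of Theorem 4.2.* Fix integers $\ell\ge tr$ and $c\ge1$, and cut $1,2,\dots$ into consecutive blocks of length $\ell$. Call a block *good* if each of its $r$-element subsets $K$, listed in increasing order, satisfies
$$G(X_K)\le c^r\prod_{j\in K}m(X_j).$$
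Goodness does not refer to any partition. The blocks are good independently, with a common probability $q(\ell,c)$. A block has finitely many subsets $K$, and for each of them $G(X_K)/\prod_{j\in K}m(X_j)$ is almost surely finite. Thus $q(\ell,c)\to1$ as $c\to\infty$.

Now take any $A\in\mathcal A_t(n)$ and any good block inside $\{1,\dots,n\}$. By Lemma 4.3, each part of $A$ contains at most $r-1$ indices of the block that are not in $S_A(c)$. So the block contains at least $\ell-t(r-1)$ elements of $S_A(c)$. Applying the strong law of large numbers to the number of good blocks, we obtain
$$\liminf_{n\to\infty}\varphi_t(X_{1:n},c)\ge q(\ell,c)\Big(1-\frac{t(r-1)}{\ell}\Big)\quad\text{almost surely.}$$
Let $c\to\infty$ and then $\ell\to\infty$, both through the integers. ∎

## 5. Application to exponential families

Let $s:\mathcal X\to\mathbb R^k$ be measurable, and let
$$p_\theta(x)=\exp\big(\theta^{\mathsf T}s(x)-\kappa(\theta)\big),\qquad \kappa(\theta)=\log\int e^{\theta^{\mathsf T}s}\,d\lambda .$$
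As in MH, we assume that $\Theta=\{\theta:\kappa(\theta)<\infty\}$ is nonempty and open, and that distinct parameters give distinct distributions.

We use one textbook fact about such families. The means $\mathbb E_\theta s(X)$ exist, and the *moment space* $\mathcal M=\{\mathbb E_\theta s(X):\theta\in\Theta\}$ is the interior of the closed convex hull of the support of $\lambda s^{-1}$ (Barndorff-Nielsen, 1978, Chapters 8–9; Brown, 1986, Theorem 3.6). In particular, $\mathcal M$ is open and convex.

**Conditions 5.1.** The data $X_1,X_2,\dots$ are i.i.d., and

1. $s(X_1)\in\overline{\mathcal M}$ almost surely;
2. $\mathbb P(s(X_1)\in L)=0$ for every hyperplane $L$ disjoint from $\mathcal M$.

MH assume in addition that $\mathbb E|s(X_1)|<\infty$ and that $\pi$ is conjugate.

**Theorem 5.2.** *Under Conditions 5.1, Condition 3.2 holds for every $t$ and every base measure $\pi$.*

*Proof.* We apply Theorem 4.2 with $r=k+1$ and $G(x_{1:r})=\sup_\theta\prod_{j=1}^r p_\theta(x_j)$. The densities are positive, so $m>0$. The convex function $\kappa$ is continuous on $\Theta$, so the supremum may be taken over a countable dense set, and $G$ is measurable.

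Put $\mu=\frac1r\sum_{j=1}^r s(X_j)$. By Lemma 5.3 below, almost surely $\mu=\mathbb E_\eta s(X)$ for some $\eta\in\Theta$. Jensen's inequality then gives, for every $\theta$,
$$\kappa(\theta)-\kappa(\eta)=\log\mathbb E_\eta e^{(\theta-\eta)^{\mathsf T}s(X)}\ge(\theta-\eta)^{\mathsf T}\mu .$$
Therefore
$$G(X_{1:r})=\sup_\theta e^{r(\theta^{\mathsf T}\mu-\kappa(\theta))}=e^{r(\eta^{\mathsf T}\mu-\kappa(\eta))}<\infty. \qquad ∎$$

**Lemma 5.3.** *Under Conditions 5.1, the average of $s(X_1),\dots,s(X_{k+1})$ lies in $\mathcal M$ almost surely.*

*Proof.* Let $F$ be the set of tuples $(y_1,\dots,y_{k+1})$ of points of $\overline{\mathcal M}$ whose average $\mu$ is not in $\mathcal M$. By Condition 5.1(1), it suffices to show that $F$ is null for the law of $(s(X_1),\dots,s(X_{k+1}))$.

Take a tuple in $F$. Since $\mathcal M$ is open and convex, there is $u\ne0$ with $u^{\mathsf T}z<u^{\mathsf T}\mu$ for all $z\in\mathcal M$. Then $u^{\mathsf T}y_j\le u^{\mathsf T}\mu$ for every $j$, and averaging forces equality for every $j$. So all $k+1$ points lie in one hyperplane disjoint from $\mathcal M$.

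A hyperplane has dimension $k-1$, so these points are affinely dependent. Hence $F=\bigcup_j F_j$, where $F_j$ consists of the tuples in $F$ for which $y_j$ lies in the affine hull of the other points. This is a rank condition, so $F_j$ is Borel.

Fix $(y_i)_{i\ne j}$, and consider the set of $y_j$ that complete these points to a tuple in $F_j$. If this set is nonempty, the fixed points lie in some hyperplane $L$ disjoint from $\mathcal M$. The whole set lies in their affine hull, and hence in $L$. It is therefore null, by Condition 5.1(2). By independence and Fubini's theorem, $F_j$ is null. ∎

*Remark.* As MH observe in their Proposition 6.3, Conditions 5.1 hold for finite mixtures from the family when $\mathcal X$ is open and connected, $\lambda$ has a Lebesgue density, and $s$ is real analytic. Indeed, (1) follows from the description of $\mathcal M$ above. For (2), $u^{\mathsf T}s$ is nonconstant when $u\ne0$, since otherwise $\theta$ and $\theta+u$ would give the same distribution. The level sets of a nonconstant analytic function on $\mathcal X$ are Lebesgue null.

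## Appendix

*Proof of Proposition 3.3.* Let $a\ge2$ be the size of the part containing $j$. Passing from $p(A)$ to $p(A^j)$ replaces the factor $v_n(t)\,w_n(a)$ by $v_n(t+1)\,w_n(a-1)\,w_n(1)$. Since $a\le n$, (i) holds with $D$ equal to the product of the two bounds.

For (ii), formula (2.1) gives
$$(\vartheta+t\sigma)\,p(A)=(t+1)(a-1-\sigma)\,p(A^j).$$
If $\sigma\ge0$, or if $\sigma<0$ and $t<N$, then $\vartheta+t\sigma>0$ and we may take $D=(t+1)(1+|\sigma|)/(\vartheta+t\sigma)$. If $\sigma<0$ and $t>N$, then $p(A)=0$. ∎

*Proof of Corollary 1.1.* The data have a density with respect to $\lambda$, so the marginals are almost surely finite. By Proposition 3.3 and Theorem 3.4, it remains to check Condition 3.2.

In case (c), let $\lambda$ be counting measure and let $x_0$ be the common point. Then $m(x_0)>0$, $p_\theta(x_0)\le1$, and $x_0$ almost surely has positive limiting frequency in the data. Theorem 4.1 applies with $U=\{x_0\}$ and $c=1/m(x_0)$.

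In cases (a) and (b) we apply Theorem 4.2 directly, so Section 5 is not needed. We use the usual Lebesgue densities, which are positive. Passing to canonical form would multiply them by a function of $x$ alone, which cancels from the posterior.

Let $g$ be a positive log-concave density on $\mathbb R^d$, and let $z_0,\dots,z_d$ span a simplex of volume $\Delta>0$. A uniform point of the simplex has the form $V=\sum_j\beta_jz_j$, with $\mathbb E\beta_j=1/(d+1)$ by symmetry. By Jensen's inequality and concavity,
$$\frac1\Delta\ge\mathbb E\,g(V)\ge\exp\big(\mathbb E\log g(V)\big)\ge\prod_{j=0}^d g(z_j)^{1/(d+1)}. \tag{A.1}$$
This is from Lemma 3.1 of Schuhmacher, Hüsler and Dümbgen (2011).

In case (a), the densities are log-concave, so we take $r=d+1$ and $G=\Delta^{-(d+1)}$, with $G=\infty$ when $\Delta=0$. Each of $X_2,\dots,X_{d+1}$ almost surely avoids the affine hull of its predecessors, which is Lebesgue null. Thus $\Delta>0$ almost surely.

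In case (b), write $p_\theta(x)=g_\theta(\log x)/x$. Up to an additive constant, $\log g_\theta(z)$ is

- $az-be^z$ for the gamma and exponential families,
- $az-(e^z/b)^a$ for the Weibull family, and
- a concave quadratic for the log-normal family,

where $a,b>0$. Each of these is concave. By (A.1) with $d=1$, we may take $r=2$ and
$$G(x_1,x_2)=\frac{1}{x_1x_2\,(\log x_1-\log x_2)^2}.$$
This is almost surely finite, since $X_1\ne X_2$ almost surely. ∎

## References

Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. *Scand. J. Statist.* **51**. arXiv:2210.14201.

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika* **110**. arXiv:2205.12924.

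Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory*. Wiley.

Brown, L. D. (1986). *Fundamentals of Statistical Exponential Families*. Institute of Mathematical Statistics.

Eaton, M. L. and Perlman, M. D. (1973). The non-singularity of generalized sample covariance matrices. *Ann. Statist.* **1**, 710–717.

Gelfand, A. E. and Dey, D. K. (1994). Bayesian model choice: asymptotics and exact calculations. *J. Roy. Statist. Soc. Ser. B* **56**, 501–514.

Miller, J. W. and Harrison, M. T. (2013). A simple example of Dirichlet process mixture inconsistency for the number of components. *Advances in Neural Information Processing Systems* **26**, 199–206.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.* **15**, 3333–3370. Preprint: arXiv:1309.0024.

Schuhmacher, D., Hüsler, A. and Dümbgen, L. (2011). Multivariate log-concave distributions as a nearly parametric model. *Stat. Risk Model.* **28**. arXiv:0907.0250.

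Yang, C.-Y., Xia, E., Ho, N. and Jordan, M. I. (2019). On posterior inference for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.
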